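# Degree, not betweenness, sets the dynamical robustness of strongly coupled multi-stable networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine which nodes must be perturbed to destroy the collective state of a network of diffusively coupled bistable elements. Simulations by Rungta, Meena and Sinha singled out betweenness centrality as more important than degree or closeness. We prove that this fails as a general rule, and we give the rule that holds at strong coupling. When the product of the coupling $C$ and the spectral gap $\gamma$ is large, the outcome is decided by the share of the total degree that is perturbed, with an error $O(1/(C\gamma))$ independent of network size. For every $C>1/4$ we construct networks that survive the perturbation of all but $O(\sqrt N)$ nodes taken in order of betweenness or closeness, yet are switched entirely by the remaining ones. On Barabási–Albert networks with $m\ge2$, flipping the nodes of highest degree has a sharp threshold $f_{crit}=m/(4m+2)+O(1/C)$, and no other choice of nodes improves the leading term. For $m=1$ the threshold is zero at every fixed coupling. In the strong-coupling limit it is $1/6$ for degree, $6/35$ for betweenness and $1/2$ for closeness.

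---

A network of bistable elements can absorb a large local disturbance or be permanently altered by it, depending on where the disturbance lands. Basin stability [1] and its multi-node version [2] quantify this by the probability of recovery. Rungta, Meena and Sinha [3] used this measure to compare attacks on nodes of high degree, closeness and betweenness. In simulations of scale-free networks with $m$ links per new node, they estimated a critical fraction of perturbed nodes near $0.2$ for $m=2$, and one tending to zero for $m=1$. The most central nodes for $m=1$ have higher betweenness, but lower degree and closeness, than those for $m=2$. They concluded that betweenness is the decisive property.

Other work points towards degree. Degree-weighted averages appear in mean-field reductions of network dynamics [4,5]. The closest to our setting is that of Ishii and Kori [6], who treat noise-induced escape with the same coupling in the annealed-network approximation. Degree-weighted majorities also decide discrete voting on expanders [7]. The variance estimate in our first proof is the classical one for fast diffusion [8], and a related spectral condition for bistable networks is given in [9]. Pinning of bistable fronts on trees is also known [10,11]. To our knowledge, these works do not compare the three rankings rigorously or give their critical fractions on the actual, unaveraged network. We do both here.

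Specifically, we study the model of [3],

$$\dot x_i=F(x_i)+C\big[(Px)_i-x_i\big],\qquad F(x)=x-x^3, \tag{1}$$

on a connected undirected network of $N$ nodes. Here $P_{ij}=A_{ij}/K_i$, where $A$ is the adjacency matrix and $K_i=\sum_jA_{ij}$ is the degree. Loops and multiple links are allowed. The betweenness $b_i$ is the fraction of shortest paths between a pair of other nodes that pass through $i$, averaged over pairs. Closeness is inversely proportional to $D_i$, the sum of the distances from $i$ to all nodes.

Put
$$\pi_i=\frac{K_i}{\sum_jK_j},\qquad \langle g\rangle=\sum_i\pi_ig_i,\qquad v(S)=\sum_{i\in S}\pi_i .$$
We call $v(S)$ the *volume* of $S$. The spectral gap $\gamma$ is one minus the second largest eigenvalue of $P$. Since $\pi_iP_{ij}$ is symmetric,

$$\langle Pg\rangle=\langle g\rangle,\qquad \langle g\,(g-Pg)\rangle\ge\gamma\big(\langle g^2\rangle-\langle g\rangle^2\big). \tag{2}$$

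Unperturbed nodes start at $-1$. The nodes of a set $S$ start at independent, identically distributed values $a_i\in[a_0,B]$ with mean $\bar a$, where $0<a_0<1\le B$. A *flip* is the case $a_i=B=1$. The network *recovers* if every $x_i\to-1$ and *switches* if every $x_i\to+1$. The basin stability $\mathrm{BS}(S)$ is the probability of recovery.

An *attack* perturbs the top fraction $f$ of nodes in some ranking, with ties broken at random. We write "whp" for "with probability tending to one as $N\to\infty$".

System (1) is cooperative, so ordered initial states stay ordered and subsolutions stay below solutions. We refer to this as *comparison*. In particular $|x_i|\le B$ at all times, and a state whose entries all have one sign converges to the corresponding well.

## Dynamics of an Arbitrary Network of Bistable Systems

We first locate the basin boundary on any network with $C\gamma>1$. Define
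$$\mu=C\gamma-1,\qquad \delta=\frac{3B^3}{2\mu},\qquad \theta(t)=\delta e^{-2\mu t},\qquad v_*=\frac1{1+\bar a}.$$
Any lower bound on $\gamma$ that keeps $\mu>0$ may be used in its place.

**Theorem 1.**

(a) *If $\theta(T)<\min\{|\langle x(T)\rangle|,1\}$ at some time $T\ge0$, then all nodes converge to the sign of $\langle x(T)\rangle$.*

(b) *Let $\delta<\epsilon<1$ and $\rho=\exp[-2(\epsilon-\delta)^2/(B^2\max_i\pi_i)]$. If $v(S)\le(1-\epsilon)v_*$, then $\mathrm{BS}(S)\ge1-\rho$. If $v(S)\ge(1+\epsilon)v_*$, the network switches with probability at least $1-\rho$.*

(c) *If some set of $n$ nodes has $\mathrm{BS}<1-\rho$, then perturbing the $\min\{N,\,n+\lceil2\epsilon N/\bar a\rceil\}$ nodes of highest degree switches the network with probability at least $1-\rho$.*

*Proof.* (a) Let $\sigma^2=\langle x^2\rangle-\langle x\rangle^2$. From (2) and $F'\le1$,
$$\frac{d\sigma^2}{dt}\le2\big\langle(x-\langle x\rangle)(F(x)-F(\langle x\rangle))\big\rangle-2C\gamma\sigma^2\le-2\mu\sigma^2 .$$
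Hence $\sigma^2(t)\le B^2e^{-2\mu t}$. Also $\frac d{dt}\langle x\rangle=\langle F(x)\rangle$ and $|F''|\le6B$, so Taylor's theorem gives

$$\Big|\frac{d}{dt}\langle x\rangle-F(\langle x\rangle)\Big|\le3B\sigma^2\le2\mu\,\theta(t). \tag{3}$$

By symmetry, suppose $\langle x(T)\rangle>0$, and set $Z=\langle x\rangle-\theta$. Then (3) gives $\dot Z\ge F(\langle x\rangle)$. For $t\ge T$, this is positive whenever $0<Z<1-\theta(T)$. Therefore $Z\ge\min\{Z(T),1-\theta(T)\}>0$ for all $t\ge T$.

So $\langle x\rangle$ stays above a positive constant while the error in (3) tends to zero. This forces $\langle x\rangle\to1$. Since $\sigma\to0$, every node converges to $1$.

(b) The quantity $\langle x(0)\rangle=-1+\sum_{i\in S}\pi_i(1+a_i)$ has mean $v(S)/v_*-1$. By Hoeffding's inequality, it deviates by at least $\epsilon-\delta$ in a given direction with probability at most $\rho$. Apply (a) with $T=0$.

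(c) Let $V_n$ be the volume of the $n$ nodes of highest degree. No set of $n$ nodes has larger volume, so (b) gives $V_n>(1-\epsilon)v_*$. The next $j$ nodes in the ranking hold at least a fraction $j/N$ of the remaining volume. Hence
$$V_{n+j}\ge(1-\epsilon)v_*+\frac jN(1-v_*).$$
As $1-v_*=\bar av_*$, this is at least $(1+\epsilon)v_*$ once $j\ge2\epsilon N/\bar a$, and (b) applies. If all nodes are perturbed, they are all positive and the network switches. ∎

Thus, in large networks with $\max_i\pi_i\to0$, *no choice of nodes improves on the degree ranking by more than a fraction $O(1/(C\gamma))$ of the network*.

In the proof of (a), $B^2$ serves only as a bound on $\sigma^2(0)$, which is also at most $4B^2v(S)$. So whenever $C\gamma>1$, every perturbation of sufficiently small volume heals, whatever the betweenness of the perturbed nodes.

The ring and the star of [3] illustrate the two ingredients. The ring has $\gamma=1-\cos(2\pi/N)$, so at fixed coupling a large ring lacks this protection. The star has $\gamma=1$, but its hub holds half of the volume. For $\delta<1$, a kick of the hub to $a$ therefore switches the star if $a>1+2\delta$, and heals if $a<1-2\delta$.

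## Dynamics of a Layered Network of Bistable Systems

Next we separate the three centralities as far as possible, without assuming strong coupling.

For $C\le1/4$ there is nothing to compare. In any network $\dot x_i\ge F(x_i)-C(1+x_i)$, and the right side is nonnegative at $x_i=1/2$. So a single node kicked to $1/2$ or above never returns. The next result covers all other couplings, including the value $C=1$ used in [3].

**Theorem 2.** *For every $C>1/4$ there are arbitrarily large simple networks containing a set $L_0$ of $O(\sqrt N)$ nodes with the following properties.*

(a) *The nodes of $L_0$ have strictly lower betweenness and closeness than all other nodes. They are among the $O(\sqrt N)$ nodes of highest degree.*

(b) *The network recovers from every perturbation that avoids $L_0$, and switches under every perturbation that includes $L_0$.*

*Proof.* Fix a large integer $\nu$, and let $n$ be a large multiple of $\nu$. Take layers $L_0,\dots,L_4$ of sizes $\nu^2n,\ \nu n,\ n,\ n^2/\nu,\ 1$, linked as follows.

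- The sets $L_0\cup L_1$ and $L_1\cup L_2$ are cliques.
- The layer $L_2$ is split into groups of $\nu$ nodes, and each group is joined completely to its own $n$ nodes of $L_3$.
- The single node of $L_4$ is joined to all of $L_3$.

Then $N\sim n^2/\nu$, so $|L_0|=O(\sqrt N)$.

(a) The neighbours of a node of $L_0$ form a clique, so its betweenness is zero. Every other node has two non-adjacent neighbours, so its betweenness is positive.

Nodes of $L_0$ are at distance $3$ from $L_3$, while every other node is within distance $2$ of each node of $L_3$. The diameter is $4$, and only $O(n)$ nodes lie outside $L_3$. Hence $L_0$ has the lowest closeness for large $n$. Finally, only $L_1$ and $L_4$ have higher degree than $L_0$.

(b) Put $\eta=2/\nu$. A node of $L_0$ has at least a fraction $1-\eta$ of its neighbours in $L_0$. A node of $L_j$ with $j\ge1$ has at least that fraction in $L_{j-1}$.

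We show that any state in $[-B,B]^N$ with $x_i\le-a_0$ on $L_0$ converges to $-1$. This gives the first claim, and the symmetry $x\mapsto-x$ gives the second. By comparison we may assume $u=x+1\ge0$.

The maximum $M$ of $u$ over $L_0$ satisfies $M(0)\le1-a_0$ and, in the sense of one-sided derivatives,
$$\dot M\le F(M-1)+2BC\eta .$$
Fix $\epsilon\in(0,1-a_0)$. For small $\eta$ the right side is negative on $[\epsilon,1-a_0]$. Writing $\ell_j=\limsup_{t\to\infty}\max_{L_j}u$, we obtain $\ell_0\le\epsilon$.

For the other layers, use $F(u-1)=u(u-1)(2-u)\le u/4$. For $i\in L_j$ this gives
$$\dot u_i\le-\big(C-\tfrac14\big)u_i+C\Big(\max_{L_{j-1}}u+2B\eta\Big),$$
and so
$$\ell_j\le\frac{C}{C-1/4}\,(\ell_{j-1}+2B\eta).$$
Choose $\epsilon$ and then $\eta$ so small that $\ell_0,\dots,\ell_4<1$. All nodes are then eventually negative, and the network recovers. ∎

On these networks a degree attack needs $O(\sqrt N)$ nodes, while a betweenness or closeness attack needs $N-O(\sqrt N)$.

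## Dynamics of a Random Scale-Free Network of Bistable Systems

We now turn to the family on which the conclusion of [3] was based. We use the standard version of the Barabási–Albert (BA) model in [12]. Start with one point carrying a loop that counts once towards its degree. Attach each new point to an earlier one with probability proportional to degree. After $mN$ points, merge consecutive blocks of $m$ points into nodes.

We use two known facts.

1. The networks *converge locally*: for each $R$, the empirical distribution of radius-$R$ neighbourhoods converges in probability to a fixed law ([13], model (B) of Garavaglia et al., after conditioning on the first two nodes). The limiting degree distribution is $p_k=2m(m+1)/[k(k+1)(k+2)]$ for $k\ge m$, with mean $2m$ [13,14].

2. For $m\ge2$ there is $\alpha>0$ such that, whp, every set $S$ of at most $N/2$ nodes has at least $\alpha|S|$ links leaving it [12].

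A set $S$ contains at most $m|S|$ internal links. So fact 2 bounds the conductance below by $\alpha/(2m+\alpha)$. Cheeger's inequality [15] then gives $\gamma\ge\gamma_m:=\frac12[\alpha/(2m+\alpha)]^2$ whp.

By fact 1, the nodes of degree at least $k$ have limiting fraction and volume

$$f=\frac{m(m+1)}{k(k+1)},\qquad v=\frac{m+1}{k+1}. \tag{4}$$

The limiting volume $V(f)$ of a degree attack interpolates these points linearly, with slope at least $1/2$. Define $f_*$ by $V(f_*)=v_*$. For $\bar a=1$, taking $k=2m+1$ gives $f_*=m/(4m+2)$.

**Theorem 3.**

(a) *Suppose a sequence of networks converges locally, its mean degree converges to the finite mean degree of the limit, and $\gamma\ge\gamma_0>0$ whp. For each fixed $C>1/\gamma_0$ there is a number $f_{crit}>0$ such that, whp, the network recovers from a degree attack with $f<f_{crit}$ and switches under one with $f>f_{crit}$. This number depends only on $C$, the law of $a_i$ and the local limit.*

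(b) *For BA networks with $m\ge2$, compute $\mu>0$ and $\delta$ from $\gamma_m$, and suppose $\delta<1$. Then $|f_{crit}-f_*|\le2v_*\delta$. The network recovers whp from an attack of any fixed size $f<f_*-2v_*\delta$, whatever ranking is used. In particular, for flips,*

$$\Big|f_{crit}-\frac{m}{4m+2}\Big|\le\frac{3}{2(C\gamma_m-1)}. \tag{5}$$

*Proof.* (a) Give the nodes independent uniform marks $U_i\in[0,1]$. Perturb those with $K_i+U_i>\tau(f)$, where $\tau(f)$ is chosen so that their limiting fraction is $f$. For any $\epsilon>0$, the actual attack lies whp between the marked attacks with fractions $f\pm\epsilon$. By comparison, it suffices to treat marked attacks.

*Step 1: the weighted mean has a deterministic limit.* Consider pairs of nodes whose radius-$R$ neighbourhoods agree, initial values included. Let $\Delta_R(t)$ be the largest possible difference of their states at time $t$. Then $\Delta_0\le2B$, and (1) gives
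$$\Delta_R(t)\le\Lambda\int_0^t\Delta_{R-1}(s)\,ds,\qquad \Lambda=3B^2+2C .$$
Hence $\Delta_R(t)\le2B(\Lambda t)^R/R!$. So $x_i(t)$ is uniformly approximated by a function of a finite marked neighbourhood.

Averages of bounded functions of this kind converge in probability. Indeed, local convergence fixes their means, and their variances vanish because two random nodes have disjoint neighbourhoods whp. Convergence of the mean degree makes the degrees uniformly integrable, so the weights $K_i$ can be included. It also gives $\max_i\pi_i\to0$. Therefore
$$\langle x(t)\rangle\to X(t,f)\quad\text{in probability},$$
where $X$ is deterministic, nondecreasing in $f$, and determined by the stated data.

*Step 2: almost every $f$ is decided in finite time.* Fix $T_0$ with $\theta(T_0)<1$. Call $f$ *low* if $X(T,f)<-\theta(T)$ for some $T\ge T_0$, and *high* if $X(T,f)>\theta(T)$ for some such $T$.

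By Theorem 1(a), low values recover whp and high values switch whp. They form disjoint initial and final intervals. Small values recover by the remark after Theorem 1. It remains to show that at most one value is neither low nor high.

Suppose that $f<f'$ are both neither. Let $x\le x'$ be the corresponding solutions, with the same marks and amplitudes. Their difference $w=x'-x$ obeys

$$\dot w_i=h_iw_i+C[(Pw)_i-w_i],\qquad h_i=1-x_i^2-x_ix_i'-x_i'^2. \tag{6}$$

Let $\xi$ be the random walk that jumps according to $P$ at rate $C$, with initial law $\pi_iw_i(0)/\langle w(0)\rangle$. By reversibility, $\pi_iw_i$ satisfies the forward equation of this walk with potential $h$. The Feynman–Kac formula gives
$$\langle w(t)\rangle=\langle w(0)\rangle\;\mathbb E\exp\int_0^th_{\xi(s)}(s)\,ds .$$
The initial law is at most $Q\pi$, where $Q=2B/\langle w(0)\rangle$. Since $\pi$ is stationary, this bound holds at all times. Using $h_i\ge1-\frac32(x_i^2+x_i'^2)$ and Jensen's inequality,

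$$\langle w(t)\rangle\ge\langle w(0)\rangle\exp\Big[t-\frac{3Q}2\int_0^t\langle x^2+x'^2\rangle\,ds\Big]. \tag{7}$$

Let $N\to\infty$ at fixed $t$. Then $\langle w(0)\rangle$ has a positive limit, and the integral in (7) is asymptotically at most
$$\int_0^\infty\big[X(s,f)^2+X(s,f')^2+2B^2e^{-2\mu s}\big]\,ds .$$
This is finite, because $|X|\le\theta$ after $T_0$ for both values. So $X(t,f')-X(t,f)\ge ce^t$ for some $c>0$ and all $t$. This contradicts $|X|\le B$.

(b) If $f<f_*-2v_*\delta$, the slope bound gives $V(f)<(1-\delta)v_*$. No set of the same size has larger volume, so Theorem 1(b) gives recovery for every ranking. If $f>f_*+2v_*\delta$, then $V(f)>(1+\delta)v_*$ and the degree attack switches the network. ∎

Since $f_{crit}$ is fixed by the local limit, the betweenness of the top node can be changed without changing it.

**Corollary.** *Let $m\ge2$ and $C>4/\gamma_m$. Add to the BA network one node $z$, joined to $\lceil\epsilon_NN\rceil$ random nodes. If $\epsilon_N\to0$ slowly enough, then $b_z\to1$ in probability, while $f_{crit}$ is unchanged.*

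*Proof.* The local limit and the limiting mean degree are unchanged, because $\epsilon_N\to0$. For the gap, let $K_i'$ be the new degrees and let $c$ be the weighted mean of a function $g$ in the old network. Then
$$\sum_iK_i'(g_i-c)^2\le4\sum_{i\ne z}K_i(g_i-c)^2+2\sum_{i\sim z}(g_z-g_i)^2\le\frac4\gamma\sum_{\text{links }ij}(g_i-g_j)^2,$$
where we used $\gamma\le2$. So the new gap is at least $\gamma/4$, and Theorem 3(a) applies.

Now fix $\epsilon_N=\epsilon$. A given node is within distance $R$ of a neighbour of $z$, except with probability at most $(1-\epsilon)^R$. By local convergence, almost all pairs are more than $2R+2$ apart in the old network. Letting $R$ be large shows that almost all shortest paths use $z$. This holds for every fixed $\epsilon$, and hence for $\epsilon_N\to0$ slowly enough. ∎

We next consider $m=1$, where the network is a tree and Theorem 3 does not apply.

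**Theorem 4.** *Let $m=1$.*

(a) *Suppose that $a_i\ge1$ with positive probability. For all fixed $C>0$ and $f>0$, the basin stability tends to zero in probability under each of the three attacks. Moreover, whp, flipping a suitable bounded number of nodes of betweenness $O(1/N)$ already prevents recovery.*

(b) *Suppose that $\bar a=1$ and $C\gamma\to\infty$. (It suffices that $C/N^2\to\infty$, since $1/\gamma$ is at most the diameter times the total degree [15].) Then each attack has a sharp threshold between recovery and switching:*

| Ranking | degree | betweenness | closeness |
|---|---|---|---|
| $f_{crit}$ | $1/6$ | $6/35$ | $1/2$ |

*Proof.* Root the tree at node $1$, and let $s_i$ be the size of the subtree below and including $i$. We use three known facts.

- The fraction of nodes with $s_i=s$ tends to $2/(4s^2-1)$. The limiting distribution of their subtrees is that of the model with $s$ nodes [16].
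- The largest number of nodes at any one depth is $o(N)$ whp [17].
- The sizes of the branches at the root follow the Chinese restaurant process with parameters $(\frac12,\frac12)$, so the number of branches of any fixed size tends to infinity. Given their sizes, the branches are independent copies of the model [18].

*Step 1: the betweenness ranking.* If $s_i=s$, the number of pairs separated by $i$ is $(s-1)(N-s)$, plus the number of pairs it separates within its own subtree. Fix $s_0$. For large $N$, all nodes with $s_i>s_0$ therefore outrank all nodes with $s_i\le s_0$. The only possible exceptions are the at most $s_0$ nodes with $s_i>N-s_0$.

*Step 2: the closeness ranking.* Moving from the parent of $u$ to $u$ changes the distance sum by $N-2s_u$. Hence

$$\frac{D_i-D_1}{N}=\mathrm{depth}(i)-\frac2N\sum_{u}s_u, \tag{8}$$

where $u$ runs over $i$ and its ancestors other than the root. The last term has average $2N^{-2}\sum_{u\ge2}s_u^2$ over $i$.

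When the tree has $t$ nodes, the subtree of the $u$-th node grows with probability $(2s_u-1)/(2t-1)$. This multiplies $\mathbb E(4s_u^2-1)$ by $(2t+3)/(2t-1)$. Thus
$$\mathbb E(4s_u^2-1)=\frac{3(4N^2-1)}{4u^2-1},\qquad \mathbb E\sum_{u\ge2}s_u^2\le N^2 .$$
By Markov's inequality, the last term of (8) is bounded in probability for a random node. Since each depth holds $o(N)$ nodes, we obtain two conclusions whp:

- only $o(N)$ nodes have $D_i\le D_1+2N$;
- only $o(N)$ nodes have $D_i$ in any interval of length $2N$, uniformly in its position.

*Step 3: a branch that never recovers.* Consider a branch at the root whose top node has $H$ children, each carrying $J$ leaves. Suppose its $H+1$ inner nodes start at $1$ or above. By comparison, the three levels stay above the solution of

$$
\begin{aligned}
\dot p&=F(p)+C\Big(\frac{Hq-1}{H+1}-p\Big),\\
\dot q&=F(q)+C\Big(\frac{p+Jr}{J+1}-q\Big),\\
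\dot r&=F(r)+C(q-r),
\end{aligned}\tag{9}
$$

started at $(1,1,-1)$. We claim that for any $J\ge1$ and all large $H$, $q$ is eventually bounded below by a positive constant. Let $y$ solve $\dot y=F(y)-2Cy$ with $y(0)=1$.

If $C<1/2$, then $y$ decreases to $y_*=\sqrt{1-2C}$. For $H\ge1/y_*$, substitution shows that $(0,y,-y)$ is a subsolution of (9). Hence $q\ge y_*$.

If $C\ge1/2$, then $y\to0$. First take $H=\infty$, where $(-y,y,-y)$ solves (9) exactly. The difference $w$ between the two solutions starts at $(2,0,0)$ and obeys an irreducible system of the form (6). So all its entries are positive for $t>0$.

Once $y\le1/8$, any entry with $w_i\le1/4$ has $h_i\ge1-13/64>1/2$. Thus $\min_iw_i$ grows exponentially until it reaches $1/4$. At some time $T$, therefore, $p,q,r\ge1/8$.

By continuity in $1/H$, we have $p,q,r\ge1/10$ at time $T$ for all large finite $H$. The constant state $1/10$ is a subsolution of (9) when $H\ge12C$. This proves the claim.

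*Step 4: proof of (a).* Choose $J$ so large that the nodes with $K_i>J$ and the nodes with $s_i>J$ each have limiting fraction below $f$. Choose $H\ge J$ as in Step 3. The number of branches of this shape at the root tends to infinity.

Their inner nodes have $K_i>J$, bounded $s_i>J$, and depth at most $2$. By Steps 1 and 2, all three attacks include them whp. Independently for each branch, all inner amplitudes are at least $1$ with a fixed positive probability. So whp some branch never recovers. The inner nodes of a single branch give the last assertion of (a).

*Step 5: proof of (b).* Here $\delta\to0$ and $\max_i\pi_i\to0$. By Theorem 1(b), the threshold is the value of $f$ at which the limiting attacked volume equals $1/2$. For degree, (4) gives $1/6$.

For betweenness, Step 1 identifies the four lowest classes. In increasing order they are as follows.

| Subtree | Fraction of nodes | Degree |
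|---|---|---|
| one node | $70/105$ | 1 |
| two nodes | $14/105$ | 2 |
| chain of three | $2/105$ | 2 |
| node with two leaves | $4/105$ | 3 |

The last two classes split $2/35$ in the ratio $1:2$, and the last separates exactly one more pair. The first three classes have total degree $(102/105)N+o(N)$, while half of the total degree is $N+o(N)$. A further $N/105$ nodes of degree $3$ make up the difference. Hence $f_{crit}=1-87/105=6/35$.

For closeness, adjacent nodes differ in $D_i$ by at most $N$. So both ends of a link leaving the attacked set $S$ have $D_i$ within $N$ of the cutoff. By Step 2, these links form a forest on $o(N)$ nodes. Therefore $S$ has total degree at most $2|S|+o(N)$, and the same holds for its complement. It follows that $v(S)\to f$, and $f_{crit}=1/2$. ∎

These results explain why the comparison in [3] does not isolate betweenness. At fixed coupling, the $m=1$ network is fragile because of small pinned branches, whose nodes have vanishing betweenness. At strong coupling it is still less robust than the $m=2$ network, $1/6$ against $1/5$, but this follows from the degrees alone. What counts is the *share* of the total degree. By (4), the top tenth of the nodes holds a share $0.4$ for $m=1$ and $0.3625$ for $m=2$, even though its degrees are lower in the first case.

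## Robustness of the phenomena

The volume rule does not depend on the cubic form of $F$. Let $F$ have Lipschitz constant $\Lambda$ on a compact interval $I$ containing the initial values. Suppose its only zeros there are $x_-<x_0<x_+$, with $x_\pm$ attracting and $x_0$ repelling. Put $\mu=C\gamma-\Lambda>0$.

The variance estimate gives $\sigma\le|I|e^{-\mu t}$, and the error in (3) is at most $\Lambda\sigma$. Take $\theta(t)=\Lambda|I|e^{-\mu t}/\mu$ and $Z=\langle x\rangle-x_0-\theta$. Again $\dot Z\ge F(\langle x\rangle)$.

So the proof of Theorem 1(a) shows that the sign of $\langle x\rangle-x_0$ decides the outcome once $\theta$ is smaller than $|\langle x\rangle-x_0|$ and both $|x_\pm-x_0|$. For kicks from $x_-$ with mean value $\bar a>x_0$, the critical volume is
$$v_*=\frac{x_0-x_-}{\bar a-x_-},$$
up to $O(1/(C\gamma))$. This covers the genetic and piecewise-linear elements of [3] in their bistable regimes.

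## Conclusions

At strong coupling, the fate of a bistable network is decided by the share of the total degree that is perturbed, and the degree ranking is optimal up to a vanishing error. Betweenness is not a valid general guide. For every $C>1/4$ it can rank the decisive nodes last, and on strongly coupled BA trees it is strictly less effective than degree. For BA networks with $m\ge2$ we obtained a sharp threshold $m/(4m+2)+O(1/C)$, and for $m=1$ we proved that the threshold vanishes at every fixed coupling.

The value $1/5$ for $m=2$ agrees with the estimate in [3]. However, that estimate was made at $C=1$, which Theorem 3 does not cover, and the location of the threshold depends on the kick amplitudes. We have not determined the threshold for $m=2$ at $C=1$. Nor have we shown that betweenness is strictly worse than degree for $m\ge2$, only that it cannot be better by more than $O(1/C)$.
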